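\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbf{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Cores that act pointwise]
{The automorphism groups of Gaussian and Lebesgue measure have cores
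that act pointwise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Glasner, Tsirelson and Weiss, no nontrivial Boolean
action of the orthogonal group of Hilbert space, or of the group of
measure preserving transformations, has a spatial model. We show that
each of these groups has a dense subgroup, Polish in a finer topology,
with exactly the same unitary representations and Boolean actions, for
which \emph{every} Boolean action has a spatial model. Thus the
representations and actions of a group do not determine whether it
satisfies Mackey's point realization theorem. For the orthogonal group
we give an explicit family of Banach--Lie subgroups, attached to the
Sobolev spaces $H^s$ of the circle, all with the same representations.
They are L\'evy groups for $s\le1/2$ and satisfy Mackey's theorem for
$s>1/2$.
\end{abstract}

\maketitle

\section*{Introduction}

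Three questions, all suggested by the work of Glasner, Tsirelson and
Weiss \cite{GTW}, lie behind this paper.

\begin{description}
\item[Point realization]
The two basic symmetry groups of measure theory, $O(H)$ and
$\Aut(X,\mu)$, act on many measure algebras, but never on the points.
A countable dense subgroup does act on the points, but in general it
has many other actions, unrelated to the original group. Can we recover
the points without introducing any new action? We show that we can, for
all actions at once.

\item[Representations]
One would like to know which Polish groups satisfy Mackey's theorem.
Since the theorem is about the measure preserving actions of a group,
it is natural to look for a criterion in terms of these actions, or of
unitary representations. We show that there is no such criterion, even
for Banach--Lie groups.

\item[White noise]
White noise on the circle lives in the Sobolev space $H^{-s}$ exactly
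when $s>1/2$. What happens at this exponent to the rotations that
preserve $H^s$? We show that their representation theory does not
change, while all their nontrivial actions pass simultaneously from
having no spatial model to having a linear one.
\end{description}

We now give the definitions. Probability spaces are standard, and
unitary representations are strongly continuous. The groups $O(H)$ and
$U(H)$ of a separable infinite-dimensional Hilbert space carry the
strong operator topology. The group $\Aut(X,\mu)$ is regarded as a
closed subgroup of $U(L^2(\mu))$.

\begin{defn}
A \emph{Boolean action} of a Polish group $G$ is a continuous
homomorphism $G\to\Aut(X,\mu)$. A \emph{spatial action} is a Borel
action of $G$ on a standard Borel space, with an invariant probability
measure. It is a \emph{spatial model} of any Boolean action isomorphic
to the one it induces. We say that $G$ has the \emph{Mackey property}
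if each of its Boolean actions has a spatial model.
\end{defn}

Locally compact groups have this property (Mackey \cite{Ma}). So do
closed subgroups of $S_\infty$ (Glasner and Weiss \cite{GW}) and, more
generally, isometry groups of locally compact separable metric spaces
(Kwiatkowska and Solecki \cite{KS}). For a compact metric space $M$,
the group $C(M,S^1)$ has it exactly when $M$ is countable (see Moore
and Solecki \cite{MS}). Recent work on infinite and quasi-invariant
measures can be found in \cite{AP,AR,HL}.

We need two results from \cite{GTW}. A Polish group with a compatible
right-invariant metric is a \emph{L\'evy group} if it has an increasing
sequence of compact subgroups, with dense union, whose Haar measures
$m_n$ concentrate. This means that whenever $\liminf m_n(A_n)>0$ and
$\ep>0$, the $m_n$-measure of the $\ep$-neighborhood of $A_n$ tends to
$1$. Examples are $O(H)$, $U(H)$, $L_0([0,1],S^1)$, and $\Aut(X,\mu)$
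for nonatomic $\mu$. Given a Boolean action of $G$, a function
$f\in L^\infty(\mu)$ is \emph{$G$-continuous} if
$\|f\circ g-f\|_\infty\to0$ as $g\to e$.

\begin{thm}[{\cite[Theorems 1.1 and 2.2]{GTW}}]\label{gtw}
\mbox{}

\textup{(a)} In a spatial action of a L\'evy group almost every point
is fixed.

\textup{(b)} A Boolean action of $G$ has a spatial model if and only if
its $\sigma$-algebra is generated by countably many $G$-continuous
functions.
\end{thm}

\begin{defn}
A \emph{core} of a Polish group $\GG$ is a dense subgroup $G$, equipped
with a Polish group topology finer than the induced one, such that
every unitary representation of $G$ extends to a unitary representation
of $\GG$.
\end{defn}

The extension is unique. Since $\Aut(X,\mu)$ is closed in
$U(L^2(\mu))$, every Boolean action of $G$ also extends to $\GG$. So
$G$ and $\GG$ have the same representations and the same Boolean
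actions. By density they also have the same intertwining operators,
factors and joinings. Our main result is the following.

\begin{thm}\label{main}
Each of the groups $O(H)$, $U(H)$ and $\Aut(X,\mu)$, with $\mu$
nonatomic, has a core with the Mackey property.
\end{thm}

This is a special case of a general criterion, Theorem \ref{general}.
For $O(H)$ we also give an explicit construction. Let $H=\ell^2(\N)$
over $\R$, with basis $e_1,e_2,\dots$, and let $D$ be a diagonal
operator whose entries satisfy
\begin{equation}\label{doubling}
1=d_1\le d_2\le\cdots,\qquad \sup_n d_{2n}/d_n<\infty .
\end{equation}
Let $\Acal_D$ be the completion of the algebra of matrices with
finitely many nonzero entries in the norm
\[
\|T\|_D=\max\bigl(\|DTD^{-1}\|,\|D^{-1}TD\|\bigr).
\]
It consists of those $T$ for which $DTD^{-1}$ and $D^{-1}TD$ are
compact. By the three lines theorem $\|T\|\le\|T\|_D$. Define $G_D$ to
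be the closure of $SO(\infty)=\bigcup_n SO(n)$ in $1+\Acal_D$. This
Polish group is the identity component of the Banach--Lie group
$O(H)\cap(1+\Acal_D)$.

\begin{thm}\label{sobolev}
Assume \eqref{doubling}.

\textup{(a)} $G_D$ is a core of $O(H)$.

\textup{(b)} If $\sum d_n^{-2}<\infty$, then $G_D$ has the Mackey
property. Moreover, each of its Boolean actions has a model which is a
continuous linear action on a countable product of Hilbert spaces.

\textup{(c)} If $\sum d_n^{-2}=\infty$, then $G_D$ is a L\'evy group,
so it has no nontrivial spatial action.
\end{thm}

For example, let $H=L^2(M)$ for a closed Riemannian manifold $M$, and
let $D=(1-\Delta)^{s/2}$ with $s\ge0$. By Weyl's law
$d_n\asymp n^{s/\dim M}$. The elements of $G_D$ are rotations that
differ from the identity by an operator compact on $H^s(M)$ and on
$H^{-s}(M)$. The transition is at $s=\frac12\dim M$.

The closest earlier result is the case $D=1$ of (a), due to Kirillov
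\cite{Ki} and Olshanski \cite{Ol}; see Neeb \cite{Ne}. That core is a
L\'evy group. The proof for $D=1$ uses the fact that the group is a
finite power of each neighborhood of the identity. This fails for
unbounded $D$, and we replace it by a spectral gap estimate. It is
classical that the rotations preserving a suitable space of test
functions act pointwise on white noise; see Hida \cite{Hi}. What is new
here is that so small a group can have no actions besides those of
$O(H)$.

We do not obtain a characterization of the groups with the Mackey
property. Our theorems show that any characterization must use
information about the topology that no unitary representation detects.

In Section 1 we construct, in an arbitrary Polish group, dense
subgroups on which all Boolean actions of the group become spatial. In
Section 2 we use property (T) to make such a subgroup a core, and prove
Theorem \ref{main}. Sections 3 and 4 prove Theorem \ref{sobolev} and
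are independent of the first two. Appendix A contains the estimates on
representations of $SO(n)$ that they require. Appendix B shows that for
general groups of rotations the Gaussian action can have a spatial
model without having a linear one.

\section{Sparse subgroups act pointwise}

In this section $\GG$ is any Polish group, $d$ is a compatible
left-invariant metric, and $|g|=d(g,e)$. Thus $|g^{-1}|=|g|$ and
$|gh|\le|g|+|h|$.

On a locally compact group one regularizes a vector by convolution with
a function. The following lemma is a substitute that needs no Haar
measure. It is in the spirit of the factorization theorems of Nikishin
and Maurey.

\begin{lem}\label{holder}
Let $\pi$ be a unitary representation of $\GG$, let $v$ be a vector and
let $\eta>0$. There are $w$ in the closed convex hull of $\pi(\GG)v$
and $C<\infty$ such that $\|w-v\|\le\eta$ and
\[
\|\pi(g)w-w\|^2\le C|g|\qquad\text{for all } g\in\GG .
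\]
\end{lem}

\begin{proof}
Assume $\|v\|=1$. Choose $r>0$ such that $\|\pi(g)v-v\|\le\eta/2$
whenever $|g|\le r$, and put $t=\eta r/8$. Let $\Ccal$ be the set of
those $w$ in the closed convex hull of $\pi(\GG)v$ that satisfy
$\|w-v\|\le\eta$. It is convex and weakly compact.

Fix a finite set $F\subset\GG\setminus\{e\}$. For a probability vector
$p$ on $F$, consider the positive operator
\[
\Delta_p=\sum_{g\in F}\frac{p(g)}{|g|}\bigl(2-\pi(g)-\pi(g)^{-1}\bigr),
\qquad
\ip{\Delta_pw}{w}=\sum_{g\in F}p(g)\frac{\|\pi(g)w-w\|^2}{|g|}.
\]
Let $Z$ be the position at time $t$ of the random walk that starts at
$e$ and, for each $g\in F$, jumps by $g$ and by $g^{-1}$ at rate
$p(g)/|g|$ each. Then $e^{-t\Delta_p}=\E\,\pi(Z)$ and $\E|Z|\le2t$. The
vector $w_p=e^{-t\Delta_p}v$ therefore satisfies
\[
\|w_p-v\|\le\eta/2+2\,\mathbb P(|Z|>r)\le\eta/2+4t/r=\eta ,
\]
so $w_p\in\Ccal$. By the spectral theorem,
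$\ip{\Delta_pw_p}{w_p}\le1/t$.

The function $\ip{\Delta_pw}{w}$ is affine in $p$, and convex and
weakly lower semicontinuous in $w$. By the minimax theorem a single
$w\in\Ccal$ satisfies $\|\pi(g)w-w\|^2\le|g|/t$ for all $g\in F$. These
conditions are weakly closed, and $t$ does not depend on $F$. The lemma
follows by compactness.
\end{proof}

Next we refine the topology of $\GG$, keeping only a very sparse part
of a prescribed family of null sequences. Group topologies defined by
sequences are a classical device (see \cite{PZ}). The estimate in the
second half of the proof is Kolmogorov's chaining argument.

\begin{prop}\label{sparse}
Let $\Ga$ be a countable dense subgroup of $\GG$ and let $q\in\N$.
Suppose we are given countably many sequences in $\Ga^q$, each tending
to the identity of $\GG^q$. Then there is a group $G$, with
$\Ga\subset G\subset\GG$, carrying a Polish group topology finer than
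the induced one, such that

\textup{(a)} $\Ga$ is dense in $G$;

\textup{(b)} each given sequence has a subsequence tending to the
identity in $G^q$;

\textup{(c)} the restriction to $G$ of every Boolean action of $\GG$
has a spatial model.
\end{prop}

\begin{proof}
Enumerate $\Ga=\{\ga_1,\ga_2,\dots\}$. Let $\ell(\ga)$ be the minimum
of $(i_1+1)\cdots(i_k+1)$ over all factorizations
$\ga=\ga_{i_1}\cdots\ga_{i_k}$ with $k\ge0$. Then $\ell\ge\ell(e)=1$,
$\ell(ab)\le\ell(a)\ell(b)$, and each set $\{\ell\le j\}$ is finite.

A \emph{letter of level} $j\ge1$ is a symbol $(j,c,r,\sigma)$ with
$c\in\Ga$, $1\le r\le q$ and $\sigma=\pm1$. Its \emph{weight} is
$\ell(c)/j$. The weight of a word is the sum of the weights of its
letters. Let $\Om_j$ be the set of words of weight at most $1$ whose
letters have level at most $j$. Such a word has at most $j$ letters,
each with $\ell(c)\le j$, so $\Om_j$ is finite. Put
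\[
\ep_j=(2^j\,\#\Om_j)^{-2}.
\]
For a word $\om$, let $\om_j$ be the result of deleting its letters of
level greater than $j$.

We choose tuples $t_j=(t_{j,1},\dots,t_{j,q})$ inductively from the
given sequences, returning to each sequence infinitely often and with
increasing indices. Give the letter $(j,c,r,\sigma)$ the value
$c\,t_{j,r}^{\sigma}c^{-1}$, and let $[\om]\in\Ga$ be the product of
the values of the letters of $\om$. Since $\Om_j$ is finite, we can
take $t_j$ so far out in its sequence that
\begin{equation}\label{choice}
d([\om],[\om_{j-1}])\le\ep_j\qquad\text{for all }\om\in\Om_j .
\end{equation}

For $\ga\in\Ga$ let $\|\ga\|$ be the smaller of $1$ and the infimum of
the weights of the words with value $\ga$. This function is symmetric
and subadditive, and $\|a\ga a^{-1}\|\le\ell(a)\|\ga\|$. It therefore
defines a group topology on $\Ga$.

Suppose that $\|\ga\|<1/L$, where $L\in\N$. Then $\ga=[\om]$ for a word
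of weight less than $1/L$, and all its letters have level greater than
$L$. Thus
\begin{equation}\label{chain}
\om_L\text{ is empty},\qquad \om_j\in\Om_j\text{ for all }j,\qquad
\om_j=\om\text{ for large }j .
\end{equation}
By \eqref{choice}, $|\ga|\le\sum_{j>L}\ep_j$. So the new topology is
finer than the one induced from $\GG$; in particular it is Hausdorff.

Let $\tilde G$ be the completion of $(\Ga,\|\cdot\|)$ in the two-sided
uniformity. It is a Polish group, $\|\cdot\|$ extends continuously to
it, and the inclusion of $\Ga$ extends to a continuous homomorphism
$\phi:\tilde G\to\GG$. Let $G=\phi(\tilde G)$, with the Polish topology
of $\tilde G/\ker\phi$. Property (a) is clear, and (b) holds because
$\|t_{j,r}\|\le1/j$.

To prove (c), take a Boolean action of $\GG$ on $(X,\mu)$ and write
$\pi(g)f=f\circ g^{-1}$. By Lemma \ref{holder}, every indicator
function is an $L^2$-limit of functions $f$ such that $0\le f\le1$ and
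$\|\pi(g)f-f\|_2^2\le C|g|$ for some $C=C(f)$. Fix such an $f$ and put
\[
F_j=\sum_{\om\in\Om_j}\bigl|\pi([\om])f-\pi([\om_{j-1}])f\bigr| .
\]
By \eqref{choice} and the left invariance of $d$, we have
$\|F_j\|_2\le\sqrt C\,2^{-j}$. By \eqref{chain},
\begin{equation}\label{maximal}
\sup_{\ga\in\Ga,\ \|\ga\|<1/L}|\pi(\ga)f-f|\le\sum_{j>L}F_j
\qquad\text{a.e.}
\end{equation}
Now form the Lipschitz envelope
\[
f_L=\sup_{\ga\in\Ga}\bigl(f\circ\ga^{-1}-L\|\ga\|\bigr).
\]
The terms with $\|\ga\|\ge1/L$ are nonpositive. Hence
$f\le f_L\le f+\sum_{j>L}F_j$, and $f_L\to f$ in $L^2$. Subadditivity
of $\|\cdot\|$ gives
\[
\|\pi(\phi(a))f_L-f_L\|_\infty\le L\|a\|
\]
for $a\in\Ga$. Balls of $L^\infty$ are closed in $L^2$, so this
inequality extends to all $a\in\tilde G$. The map $\phi:\tilde G\to G$
is open, so $f_L$ is $G$-continuous. Thus the $G$-continuous functions
are dense in $L^2(\mu)$, and Theorem \ref{gtw}(b) applies.
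\end{proof}

\begin{remark}
Property (c) also holds for actions that preserve only the class of
$\mu$. Let $\pi$ be the Koopman representation on half-densities, and
apply Lemma \ref{holder} to the vector $(1,1_A)$ in $\pi\oplus\pi$. We
get a nearby pair $(u,v)$ with $0\le v\le u$, and \eqref{maximal} holds
for both $u$ and $v$. Put $f=v/u$ on $\{u>0\}$ and $f=0$ elsewhere.
Wherever $\pi(\ga)u>0$ we have $f\circ\ga^{-1}=\pi(\ga)v/\pi(\ga)u$, so
$f_L\to f$ a.e.\ on $\{u>0\}$. Hence $G$-continuous functions
approximate $1_A$ in measure. The construction of a model from such
functions in \cite[Theorem 2.2]{GTW} does not use invariance of $\mu$.
\end{remark}

\section{Which groups have a core with the Mackey property?}

The group $G$ of Proposition \ref{sparse} may have many representations
that do not come from $\GG$. To exclude them we need a few null
sequences to control a whole neighborhood of $e$ in $\GG$. Property (T)
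provides such control for vectors in Hilbert space. It provides no
corresponding control in $L^\infty$, which is why the core and the
whole group can behave so differently.

Fix $\Lambda=SL_3(\Z)$ and a finite generating set $S$. By property (T)
(see \cite[Chapter 1]{BHV}) there is a constant $\kappa$ such that, in
every unitary representation $\sigma$ of $\Lambda$, every vector $v$ is
within $\kappa\max_{s\in S}\|\sigma(s)v-v\|$ of a fixed vector.

\begin{defn}
A homomorphism $\rho:\Lambda\to\GG$ \emph{contracts} $g\in\GG$ if
$\rho(\lambda_n)g\rho(\lambda_n)^{-1}\to e$ for some sequence
$\lambda_n\in\Lambda$. Let $M(\rho)$ be the subgroup generated by the
contracted elements. We say that $\GG$ satisfies \emph{condition} (K)
if there is $m\in\N$ with the following property. For each neighborhood
$W$ of $e$ there are homomorphisms $\rho_1,\dots,\rho_m:\Lambda\to\GG$
such that $\rho_r(S)\subset W$ for all $r$, and the closure of
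$M(\rho_1)\cdots M(\rho_m)$ is a neighborhood of $e$.
\end{defn}

\begin{thm}\label{general}
Every Polish group satisfying \textup{(K)} has a core with the Mackey
property. The core can be chosen to contain any given countable set.
\end{thm}

\begin{proof}
Let $(W_n)$ be a decreasing basis at $e$, with corresponding
homomorphisms $\rho_{n,1},\dots,\rho_{n,m}$. Let $C_{n,r}$ be a
countable dense subset of the set of elements contracted by
$\rho_{n,r}$, and let $M_{n,r}$ be the group it generates. The closure
$O_n$ of $M_{n,1}\cdots M_{n,m}$ is a neighborhood of $e$. Choose a
countable dense subgroup $\Ga$ containing the given set, all the
$\rho_{n,r}(\Lambda)$ and all the $C_{n,r}$.

Apply Proposition \ref{sparse}, with $q=m\,\#S$, to the following null
sequences, padded with $e$ where necessary:
\begin{enumerate}
\item[(i)] the single sequence
$n\mapsto(\rho_{n,r}(s))_{r\le m,\,s\in S}$;
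\item[(ii)] for each $n$, $r$ and $c\in C_{n,r}$, a sequence of
$\rho_{n,r}(\Lambda)$-conjugates of $c$ tending to $e$;
\item[(iii)] for each $n$ and $\ga\in\Ga\cap O_n$, a sequence
$\ga^{-1}h_l\to e$ with $h_l\in M_{n,1}\cdots M_{n,m}$.
\end{enumerate}
Let $G$ be the resulting group, and let $\pi$ be a unitary
representation of $G$.

First we use Mautner's argument. If $u$ is fixed by
$\rho_{n,r}(\Lambda)$ and $c\in C_{n,r}$, then
\[
\|\pi(c)u-u\|=\|\pi(aca^{-1})u-u\|\qquad
\text{for all }a\in\rho_{n,r}(\Lambda).
\]
By (ii) the right side can be made arbitrarily small. Hence $u$ is
fixed by $M_{n,r}$.

Now take any vector $v$ and any $\eta>0$. By (i) there is $n$ such that
$\|\pi(\rho_{n,r}(s))v-v\|\le\eta$ for all $r$ and $s$. So for each
$r$, the vector $v$ is within $\kappa\eta$ of a vector fixed by
$M_{n,r}$. It follows that
\[
\|\pi(h)v-v\|\le2m\kappa\eta\qquad
\text{for all }h\in M_{n,1}\cdots M_{n,m}.
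\]
By (iii) the same bound holds for all $h\in\Ga\cap O_n$.

Thus $\pi|_\Ga$ is continuous for the topology of $\GG$. The unitary
group is complete in its two-sided uniformity, so $\pi|_\Ga$ extends to
a representation of $\GG$. This extension agrees with $\pi$ on $G$,
because $\Ga$ is dense in $G$. Hence $G$ is a core. In particular every
Boolean action of $G$ is the restriction of one of $\GG$, and has a
spatial model by Proposition \ref{sparse}(c).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
We verify (K) with $m=5$. In each case we find a subgroup $K$ contained
in a prescribed neighborhood of $e$, a homomorphism
$\rho:\Lambda\to K$ that contracts a dense subset of $K$, and an element
$u$ arbitrarily close to $e$, such that
\[
KK'K\text{ has nonempty interior, where }K'=uKu^{-1}.
\]
Then $KK'KK'K$ is a neighborhood of $e$, and we can use $\rho$ and
$u\rho(\cdot)u^{-1}$ alternately.

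\emph{The groups $O(H)$ and $U(H)$.}
Fix an orthonormal basis $(e_i)$. For large $n$ let $A$ be the span of
$e_1,\dots,e_n$, and let $K$ be its pointwise stabilizer. Identify
$A^\perp$ with $\ell^2(\Lambda)$ and let $\rho$ be the regular
representation. The elements of $K$ that fix all but finitely many
basis vectors of $\ell^2(\Lambda)$ are contracted, and they are dense
in $K$.

Let $c(g)$ be the matrix $(\ip{ge_i}{e_j})_{i,j\le n}$. It determines
the double coset $KgK$. Indeed, if $c(g)=c(g')$, then the frames
$(ge_i)_{i\le n}$ and $(g'e_i)_{i\le n}$ have the same components in
$A$, and their components in $A^\perp$ have the same Gram matrix. So
some $k\in K$ carries the first frame to the second, and
$g'^{-1}kg\in K$.

Let $u$ rotate each of the planes $(e_i,e_{n+i})$, $i\le n$, by a small
angle $\theta>0$. Put $a_i=ue_i$ and $b_i=ue_{n+i}$, so that
$e_i=a_i\cos\theta-b_i\sin\theta$. The group $K'$ is the pointwise
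stabilizer of $a_1,\dots,a_n$. For $k'\in K'$ we get
\[
c(k')=\cos^2\theta\cdot 1+\sin^2\theta\cdot(\ip{k'b_i}{b_j})_{i,j\le n}.
\]
The last matrix can be any contraction, by unitary dilation. Hence
$KK'K$ contains the nonempty open set
$\{g:\|c(g)-\cos^2\theta\cdot1\|<\sin^2\theta\}$.

\emph{The group $\Aut(X,\mu)$.}
Let $\Pcal$ be a sufficiently fine finite partition into sets of
positive measure, and let $K$ consist of the transformations that
preserve each cell. Identify each cell, after normalization, with
$\{0,1\}^\Lambda$ and its uniform product measure. Let $\rho$ act by
the shift on all cells. Consider the elements of $K$ which, in each
cell, permute the patterns on a finite subset of $\Lambda$ and leave
the other coordinates alone. They are contracted. They are dense in
$K$, since dyadic permutations are dense in $\Aut([0,1])$.

The numbers $c_{PQ}(g)=\mu(gP\cap Q)$, for $P,Q\in\Pcal$, determine
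$KgK$. Indeed, if they agree for $g$ and $g'$, then some $k\in K$ maps
each $gP\cap Q$ onto $g'P\cap Q$, and $g'^{-1}kg\in K$.

Choose $u$, supported on a set of small measure, such that some cell
$P'$ of $u\Pcal$ meets every cell of $\Pcal$ in positive measure. All
$g$ sufficiently close to $e$ satisfy
\[
\sum_{Q\ne P}c_{PQ}(g)=\sum_{Q\ne P}c_{QP}(g)\le\mu(P'\cap P)
\qquad\text{for each }P\in\Pcal .
\]
For such $g$ choose disjoint sets $E_{PQ}\subset P'\cap P$ of measure
$c_{PQ}(g)$, for $P\ne Q$. By the equality above, each set
$\bigcup_{R\ne Q}E_{QR}$ can be partitioned into sets $E'_{PQ}$,
$P\ne Q$, of measure $c_{PQ}(g)$. Let $k'$ map each $E_{PQ}$ onto
$E'_{PQ}$, preserving measure, and be the identity elsewhere. It is
supported in $P'$, so $k'\in K'$. Also $c_{PQ}(k')=c_{PQ}(g)$ for all
$P$ and $Q$. Hence $g\in KK'K$.
\end{proof}

\begin{remark}
Some hypothesis is needed in Theorem \ref{general}: the L\'evy group
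$\GG=L_0([0,1],S^1)$ has no core with the Mackey property. Suppose that
$G$ is one, and consider the action $g(t,z)=(t,g(t)z)$ on
$[0,1]\times S^1$. By Theorem \ref{gtw}(b) there is a $G$-continuous
$f$ for which $a(t)=\int f(t,z)\bar z\,dz$ is not a.e.\ zero. We have
$|a(t)|\,|g(t)-1|\le\|f\circ g-f\|_\infty$ a.e. So for some set $E$ of
positive measure the restriction map $G\to L^\infty(E)$ is norm
continuous. Composing it with a suitable multiplicative functional
gives a nontrivial continuous character of $G$, and hence of $\GG$. The
resulting action on the circle contradicts Theorem \ref{gtw}(a).
\end{remark}

\begin{question}
Does the group of all nonsingular transformations of $[0,1]$ have a
core with the Mackey property\textup{?} Does the unitary group of the
hyperfinite $\mathrm{II}_1$ factor\textup{?}
\end{question}

\section{Sobolev rotations have no new representations}

For $A\subset\N$ let $SO(A)$ be the subgroup of $SO(\infty)$ that fixes
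$e_i$ for all $i\notin A$. In a given representation, $P_A$ denotes the
orthogonal projection onto the $SO(A)$-fixed vectors. Here, in
Section 4 and in Appendix A, intervals are intervals of integers, and
\[
I_k=(16^k,16^{k+2}],\qquad P_k=P_{I_k}\qquad(k\ge0).
\]
If $|k-l|\ge2$, then $I_k$ and $I_l$ are disjoint, so $P_k$ and $P_l$
commute. By \eqref{doubling} there is a constant $B$ such that
\begin{equation}\label{ratio}
d_i/d_j\le B\qquad\text{whenever }i,j\in I_k\text{ for some }k.
\end{equation}

The reason for Theorem \ref{sobolev}(a) is as follows. Continuity on
$G_D$ controls only rotations within the blocks $I_k$. But the blocks
overlap and grow geometrically, and this produces a spectral gap that
controls all rotations of the high coordinates. Steps 1 and 3 below
adapt arguments of Kirillov and Olshanski (see
\cite[Sections 1 and 3]{Ne}). Step 2 uses the gap, together with the
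argument of the detectability lemma for quantum spin chains
\cite{AALV,AAV}.

\begin{proof}[Proof of Theorem \textup{\ref{sobolev}(a)}]
Let $\pi$ be a unitary representation of $G_D$, and let $v$ be a unit
vector. Let $Q_n^0$ and $Q_n^1$ be the products of the $P_k$ over all
even, respectively odd, $k\ge n$.

\emph{Step 1: $Q_n^0v\to v$ and $Q_n^1v\to v$ as $n\to\infty$.}
Let $k$ range over the integers of one parity, and fix $r\in\N$. Each
$g\in SO(I_k)$ has an $r$-th root $h(g)\in SO(I_k)$ with
$\|h(g)-1\|\le4/r$, and we choose $h$ to be Borel. Using normalized
Haar measure, put
\[
M_k=\frac14\int_{SO(I_k)}\bigl(2+\pi(h(g))+\pi(h(g))^{-1}\bigr)\,dg .
\]
For every vector $u$,
\begin{align*}
2\|u-P_ku\|^2&=\int\|\pi(g)u-u\|^2\,dg\\
&\le r^2\int\|\pi(h(g))u-u\|^2\,dg=4r^2\ip{(1-M_k)u}{u}.
\end{align*}
Thus $0\le M_k\le1-c(1-P_k)$, where $c=1/(2r^2)$. All the operators
$M_k$ and $P_l$ under consideration commute.

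A finite product of distinct $M_k$ is an average of operators $\pi(g)$
with $g$ block diagonal and, by \eqref{ratio}, $\|g-1\|_D\le4B/r$. So
given $\eta>0$ we can choose $r$ such that, for every finite set $F$ of
indices of our parity,
\[
1-\eta\le\Bigl\langle\prod_{k\in F}M_k\,v,v\Bigr\rangle
\le\Bigl\langle\prod_{k\in F}\bigl(1-c(1-P_k)\bigr)v,v\Bigr\rangle .
\]
Under their joint spectral measure at $v$, the projections $1-P_k$
become random variables with values $0$ and $1$. Let $Z\le\infty$ be
their sum. We have shown that $\E(1-c)^Z\ge1-\eta$, so $Z$ is finite
with probability at least $1-\eta$. As $\eta$ is arbitrary, $Z$ is
finite almost surely. This is the assertion of Step 1.

\emph{Step 2: the vectors fixed by some $SO((m,\infty))$ are dense.}
Given $\eta>0$, choose an even $n$ such that $Q_n^0v$ and $Q_n^1v$ are
both within $\eta$ of $v$. Put $\psi=Q_n^1v$ and $\varphi=Q_n^0\psi$.
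Then $\|\varphi-v\|\le2\eta$ and $\|\psi-\varphi\|\le3\eta$. We claim
that
\begin{equation}\label{energy}
\sum_{k\ge n}\|\varphi-P_k\varphi\|^2\le2\|\psi-\varphi\|^2 .
\end{equation}

The terms with even $k$ vanish. Put $\psi_{n-2}=\psi$, and for even
$l\ge n$ put $\psi_l=P_l\psi_{l-2}$ and $z_l=\psi_{l-2}-\psi_l$. The
$z_l$ are orthogonal, and their sum is $\psi-\varphi$. Let $k>n$ be
odd. Then $P_k$ fixes $\psi$ and commutes with $P_l$ for every even
$l\ne k\pm1$. Hence $P_k\psi_{k-3}=\psi_{k-3}$, and
\begin{align*}
\|(1-P_k)\varphi\|^2&\le\|(1-P_k)\psi_{k+1}\|^2\\
&\le\|\psi_{k+1}-\psi_{k-3}\|^2=\|z_{k-1}\|^2+\|z_{k+1}\|^2 .
\end{align*}
Summing over $k$ gives \eqref{energy}.

Now apply Lemma \ref{gap} to $\varphi$, with $a=16^n$. The first term
in its bound vanishes, since $\varphi$ is fixed by $SO(I_n)$. We get
\[
\|\varphi-P_{(16^n,16^{N+1}]}\varphi\|\le6\sqrt2\,\eta\le9\eta
\qquad\text{for all }N\ge n.
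\]
Letting $N\to\infty$, we find a vector fixed by $SO((16^n,\infty))$
within $11\eta$ of $v$.

\emph{Step 3: extension.}
Let $u$ be fixed by $SO((m,\infty))$, and let $g\in SO(\infty)$ move
$e_1,\dots,e_m$ by a small amount. Choose $k\in SO((m,\infty))$ such
that $kge_i\in\R^{2m}$ for $i\le m$. Since $k$ fixes these $e_i$, we
have $\|kge_i-e_i\|=\|ge_i-e_i\|$. The orbit map from $SO(2m)$ onto the
orthonormal $m$-frames in $\R^{2m}$ is open. So there is $h\in SO(2m)$,
close to $1$, with $he_i=kge_i$ for $i\le m$. Then
$h^{-1}kg\in SO((m,\infty))$, and
\[
\|\pi(g)u-u\|=\|\pi(kg)u-u\|=\|\pi(h)u-u\|
\]
is small. Together with Step 2, this shows that $\pi|_{SO(\infty)}$ is
continuous for the strong operator topology of $H$. The group
$SO(\infty)$ is dense both in $O(H)$ and in $G_D$. Hence
$\pi|_{SO(\infty)}$ extends to $O(H)$, and the extension agrees with
$\pi$ on $G_D$.
\end{proof}

\section{The threshold}

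We use the theorem of Kirillov and Olshanski (\cite{Ki,Ol}; a proof is
given in \cite{Ne}): \emph{every unitary representation of $O(H)$ is a
direct sum of irreducible representations, each of which embeds in a
tensor power $H_\C^{\otimes r}$, $r\ge0$, of the complexification of
$H$.}

\begin{proof}[Proof of Theorem \textup{\ref{sobolev}(b)}]
Let $E_r$ be the Hilbert space of complex arrays
$(\xi_\alpha)_{\alpha\in\N^r}$ with
\[
\|\xi\|_{E_r}^2=\sum_\alpha
\frac{|\xi_\alpha|^2}{(d_{\alpha_1}\cdots d_{\alpha_r})^2}<\infty .
\]
The map $g\mapsto D^{-1}gD$ is norm continuous on $G_D$, so $G_D$ acts
continuously on $E_r$ by $g^{\otimes r}$.

Take a Boolean action of $G_D$ on $(X,\mu)$. By part (a) it extends to
$O(H)$. So there are countably many intertwining contractions
$J_l:H_\C^{\otimes r_l}\to L^2(\mu)$ whose ranges span a dense
subspace. Write
$e_\alpha=e_{\alpha_1}\otimes\dots\otimes e_{\alpha_{r_l}}$ and put
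$\xi^l(x)=\bigl((J_le_\alpha)(x)\bigr)_\alpha$. Then
\[
\int\|\xi^l(x)\|^2_{E_{r_l}}\,d\mu(x)
\le\Bigl(\sum_nd_n^{-2}\Bigr)^{r_l}<\infty ,
\]
so $\xi^l$ takes values in $E_{r_l}$ almost everywhere.

For $g\in SO(\infty)$ we have
$(J_le_\alpha)\circ g=J_l\bigl((g^{-1})^{\otimes r_l}e_\alpha\bigr)$.
This says that $\xi^l(gx)=g^{\otimes r_l}\xi^l(x)$ for almost every
$x$. Both sides are continuous in $g$ for convergence in measure, so
the identity holds for each $g\in G_D$. Thus
$\xi=(\xi^l)_l:X\to\prod_lE_{r_l}$ is equivariant. Its coordinates
generate the $\sigma$-algebra of $X$. The space $\prod_lE_{r_l}$, with
the measure $\xi_*\mu$, is the required model.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{sobolev}(c)}]
The norm $\|\cdot\|_D$ is submultiplicative and invariant under
transposition. Therefore $\log(1+\|gh^{-1}-1\|_D)$ is a compatible
right-invariant metric on $G_D$. Put $p=16^{N+1}$. We show that the
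variance of a $1$-Lipschitz function $F:SO(p)\to\R$ tends to $0$ as
$N\to\infty$, uniformly in $F$. Applied to the distance from a set,
this gives the L\'evy property. After convolving on the right we may
assume that $F$ is smooth.

We use the left regular representation of $SO(p)$ and the notation of
Appendix A. Let $X=(x_{ij})$ be antisymmetric, and let $XF(g)$ be the
derivative of $F(e^{tX}g)$ at $t=0$. Bounding operator norms by
Hilbert--Schmidt norms, we get
\[
|XF|^2\le\|X\|_D^2\le2\sum_{j<i}(d_i/d_j)^2x_{ij}^2 .
\]
By duality, $\sum_{j<i}(d_j/d_i)^2|X_{ij}F|^2\le2$ at every point.
Integration gives
\begin{equation}\label{dirichlet}
\sum_{j<i\le p}(d_j/d_i)^2\ip{L_{ij}F}{F}\le2 .
\end{equation}
Fix $n\le N$ and put $m=16^{n+1}$. We use \eqref{dirichlet} in two
ways.

First, $d_j\ge1$ and $\sum_{j<i}L_{ij}=C_{[1,i]}-C_{[1,i-1]}$. Put
$a_i=d_i^{-2}-d_{i+1}^{-2}\ge0$ for $i<p$, and $a_p=d_p^{-2}$.
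Summation by parts gives $\sum_{i\le p}a_i\ip{C_{[1,i]}F}{F}\le2$. For
$i\ge m$, \eqref{casimir} yields
$C_{[1,i]}\ge(i-m+1)(1-P_{[1,m]})$. Since
$\sum_{i=m}^pa_i(i-m+1)=\sum_{i=m}^pd_i^{-2}$, we obtain
\[
\|F-P_{[1,m]}F\|_2^2\le2\Big/\sum_{i=m}^pd_i^{-2}.
\]

Second, each pair of indices lies in at most two of the $I_k$. So
\eqref{ratio} and \eqref{dirichlet} give
$\sum_{n\le k<N}\ip{C_{I_k}F}{F}\le4B^2$. By \eqref{casimir},
\[
\sum_{n\le k<N}\|F-P_kF\|_2^2\le4B^2\,16^{-n}.
\]

Lemma \ref{gap}, with $a=0$, combines these two bounds into
\[
\Bigl\|F-\int F\Bigr\|_2\le
2\sqrt2\,\Bigl(\sum_{i=m}^pd_i^{-2}\Bigr)^{-1/2}+4B\cdot4^{-n}.
\]
Let $N\to\infty$, and then $n\to\infty$.
\end{proof}

\begin{remark}
The groups in Theorem \ref{sobolev}(b) are far from locally compact.
Being Banach--Lie groups, they have no small subgroups. They also have
no nontrivial continuous homomorphism into a locally compact Polish
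group $L$. Indeed, $L$ is a closed subgroup of $U(L^2(L))$, so such a
homomorphism extends to $O(H)$. By Mackey's theorem a faithful Gaussian
action of $L$ is spatial, and Theorem \ref{gtw}(a) then forces the
homomorphism to be trivial.
\end{remark}

\appendix

\section{}

Here we prove the estimates used in Sections 3 and 4. They hold
uniformly over all unitary representations of the groups involved.

\subsection{}
Let $X_{ij}=E_{ij}-E_{ji}$, where the $E_{ij}$ are the matrix units. In
a unitary representation $\pi$ put
\[
L_{ij}=-d\pi(X_{ij})^2\ge0,\qquad C_A=\sum_{i,j\in A,\ j<i}L_{ij}.
\]
Then $C_A$ is the Casimir operator of $SO(A)$. On the irreducible
representation with highest weight $\lambda$ it is the scalar
$\sum_i\lambda_i(\lambda_i+|A|-2i)$. All the terms are nonnegative, and
the first is at least $|A|-1$ if $\lambda\ne0$. Thus
\begin{equation}\label{casimir}
C_A\ge(|A|-1)(1-P_A).
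\end{equation}

The next lemma bounds the angle between two spaces of fixed vectors.
For the use of such angles see Kassabov \cite{Ka}. The counting of the
operators $L_{ij}$ resembles an argument of Carlen, Lieb and Loss
\cite{CLL}.

\begin{lem}\label{angle}
Let $A,I\subset\N$ be finite, with $|A|\ge2$. In a unitary
representation of $SO(A\cup I)$, suppose that $P_Au=u$ and
$P_{A\cup I}u=0$. Then
\[
\|P_Iu\|^2\le\frac{|A\setminus I|}{|A|}\,\|u\|^2 .
\]
\end{lem}

\begin{proof}
We may assume that the representation is irreducible and nontrivial.
Then $C_{A\cup I}$ is a scalar $c>0$. The operator $c-C_I$ is positive,
commutes with $P_I$, and equals $c$ on the range of $P_I$. Hence
$cP_I\le c-C_I$.

Since $u$ is fixed by $SO(A)$, we have $L_{ij}u=0$ for $i,j\in A$.
Also, for $j\notin A$, the number $\ip{L_{ij}u}{u}$ is the same for all
$i\in A$. Therefore
\[
c\|P_Iu\|^2\le\sum_{\substack{i\in A\setminus I\\ j\in I\setminus A}}
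\ip{L_{ij}u}{u}
=\frac{|A\setminus I|}{|A|}
\sum_{\substack{i\in A\\ j\in I\setminus A}}\ip{L_{ij}u}{u}
\le\frac{|A\setminus I|}{|A|}\,c\|u\|^2 .\qedhere
\]
\end{proof}

\subsection{}
We pass from two subgroups to a chain of them by Nachtergaele's
martingale method \cite{Na}.

\begin{lem}\label{gap}
Let $0\le n\le N$ and $0\le a\le16^n$. In a unitary representation of
$SO((a,16^{N+1}])$ put $R_k=P_{(a,16^{k+1}]}$ for $n\le k\le N$. Then
every vector $v$ satisfies
\[
\|v-R_Nv\|\le2\|v-R_nv\|+
2\Bigl(\sum_{n\le k<N}\|v-P_kv\|^2\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Set $R_{n-1}=1$. The vectors $v_k=(R_k-R_{k+1})v$, for $n-1\le k<N$,
are orthogonal, with sum $v-R_Nv$. Write $x_k=\|v_k\|$ and
$y_k=\|v-P_kv\|$.

Let $n\le k<N$. Lemma \ref{angle}, with $A=(a,16^{k+1}]$ and $I=I_k$,
gives $\|P_kv_k\|\le x_k/4$. We have $R_{k+1}P_kv_k=R_{k+1}v_k=0$. The
intervals $(a,16^k]$ and $I_k$ are disjoint, so $R_{k-1}$ commutes with
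$P_k$, and hence $R_{k-1}P_kv_k=P_kv_k$. It follows that
\[
x_k^2=\ip{v_k}{v}=\ip{v_k}{v-P_kv}+\ip{P_kv_k}{v_{k-1}+v_k}
\le x_ky_k+\tfrac14x_k(x_{k-1}+x_k).
\]
Thus $x_k\le\frac43y_k+\frac13x_{k-1}$.

Let $x$ and $y$ be the $\ell^2$-norms of $(x_k)$ and $(y_k)$ over
$n\le k<N$. Then $x\le\frac43y+\frac13(x+x_{n-1})$, that is,
$x\le2y+\frac12x_{n-1}$. Since $\|v-R_Nv\|\le x_{n-1}+x$ and
$x_{n-1}=\|v-R_nv\|$, the lemma follows.
\end{proof}

\section{}

For the groups $G_D$, the Gaussian action has a spatial model exactly
when it has a linear one. One might expect this for every group of
rotations, which would reduce the question to the sample continuity of
Gaussian processes. The following example shows that it is false. It
uses truncated sums, as in robust estimation of a mean.

\begin{prop}
There is a Polish group $G$ with a continuous orthogonal representation
on $L^2[0,1]$ such that the induced Boolean action on white noise $W$
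has the following properties.

\textup{(a)} It has a spatial model.

\textup{(b)} It has no model, given by a continuous action on a Polish
space, in which some $W(v)$ with $v\ne0$ has a continuous version.
\end{prop}

\begin{proof}
For $n\ge1$ let $\Pcal_n$ be the partition of $[0,1]$ into
$N_n=2^{n^4}$ equal intervals. Give each of them the weight
$w_n=nN_n^{-1/2}$. Let $G$ consist of the subsets $g$ of
$\bigcup_n\Pcal_n$ of finite total weight $\|g\|$. It is a Polish group
under symmetric difference. Let $g$ act on $L^2[0,1]$ as multiplication
by $\prod_{I\in g}(1-2\cdot1_I)$. This is well defined and continuous,
because the weight of an interval is at least its length.

(a) Let $\tau_n$ be truncation to $[-w_n,w_n]$. Fix $m$, and define
$Y_I^m$ by downward recursion:
\[
Y_I^m=W(1_I)\quad(I\in\Pcal_m),\qquad
Y_I^m=\sum_{J\in\Pcal_{n+1},\,J\subset I}\tau_{n+1}(Y_J^m)
\quad(I\in\Pcal_n,\ n<m).
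\]
Each $Y_I^m$ is an odd function of the noise on $I$. So the errors
$\tau_{n+1}(Y_J^m)-W(1_J)$, $J\in\Pcal_{n+1}$, are independent and
centered. Put $\delta_n=N_n^{1/2}\|Y_I^m-W(1_I)\|_2$ for $I\in\Pcal_n$,
and let $\zeta$ be a standard normal variable. Then $\delta_m=0$ and
$\delta_n\le\delta_{n+1}+\|(|\zeta|-n-1)_+\|_2$. Hence
\[
\delta_n\le\beta_n:=\sum_{k>n}\|(|\zeta|-k)_+\|_2 ,
\]
and $\beta_n\to0$.

Let $I\in\Pcal_n$, and let $J\subset I$ belong to $\Pcal_k$ with
$n<k\le m$. Reversing the sign of the noise on $J$ changes
$\tau_k(Y_J^m)$ by at most $2w_k$. Truncations are $1$-Lipschitz, so it
changes $Y_I^m$ by at most $2w_k$. Let $Y_I$ be a weak limit point of
$Y_I^m$ in $L^2$ as $m\to\infty$. Then
\[
\|Y_I\circ g-Y_I\|_\infty\le2\|g\|\qquad
\text{whenever }\|g\|<\min_{k\le n}w_k .
\]
This holds first for finite $g$, and then for all such $g$ by density.

The $Y_I$, $I\in\Pcal_n$, are centered and depend on disjoint parts of
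the noise. So if $A$ is a dyadic interval and $n$ is large, the sum
$\sum_{I\in\Pcal_n,\,I\subset A}Y_I$ is within $\beta_n$ of $W(1_A)$ in
$L^2$. The arctangents of these sums are $G$-continuous and generate
the $\sigma$-algebra. Now apply Theorem \ref{gtw}(b).

(b) Let $v\ne0$ and $0<\ep<1$. By martingale convergence there is $c>0$
such that, for large $n$, at least $cN_n$ intervals $I\in\Pcal_n$ have
$\int_Iv^2\ge c^2/N_n$. For these intervals the events
\[
W(v1_I)\le-\tfrac c2(\log N_n/N_n)^{1/2}
\]
are independent, and each has probability at least $N_n^{-1/4}$ when
$n$ is large. So with probability tending to $1$, at least
$\lfloor\ep/w_n\rfloor\le N_n^{1/2}$ of them occur. Let $g$ consist of
exactly that many intervals for which the event occurs. Then
$\|g\|\le\ep$ and
\[
W(gv)-W(v)\ge c\lfloor\ep/w_n\rfloor(\log N_n/N_n)^{1/2}\to\infty .
\]
Thus, almost surely, $W(gv)$ is unbounded on the finite elements $g$ of
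every neighborhood of the identity. This is impossible if $W(v)$ is a
continuous function on a space where $G$ acts continuously.
\end{proof}

\end{document}
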